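\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathop{\mathbf{X}}\nolimits}
\newcommand{\F}{\mathop{\mathbf{F}}\nolimits}
\newcommand{\G}{\mathop{\mathbf{G}}\nolimits}
\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\R}{\mathbin{\mathbf{R}}}
\newcommand{\HC}{HyperCTL$^*$}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\run}{\mathit{run}}
\newcommand{\chk}{\mathit{check}}
\newcommand{\adm}{\mathit{adm}}
\newcommand{\tr}[1]{[\![#1]\!]}

\title{\HC{} Satisfiability is $\Sigma^2_1$-complete at Quantifier Depth Two,\\
Whether $\forall\exists$ Suffices is Independent of ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

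\begin{document}
\maketitle

\begin{abstract}
Fortin, Kuijer, Totzke, and Zimmermann proved that satisfiability for \HC{}, a branching-time logic for information-flow properties, is $\Sigma^2_1$-complete. We show that this already holds for sentences of quantifier depth two, which is optimal.

More generally, we classify all fragments obtained by restricting how path quantifiers may be nested. If the nestings $\forall\forall$ and $\forall\exists$ are both allowed, satisfiability is $\Sigma^2_1$-complete. If $\forall\exists$ is forbidden, it is $\Sigma^1_1$-complete or decidable, and we determine the boundary. If $\forall\exists$ is allowed and $\forall\forall$ is not, the answer depends on set theory. The problem is then always at least as hard as truth in second-order arithmetic. It is $\Sigma^2_1$-complete in the constructible universe, but belongs to $\Delta^2_1$ in a forcing extension.
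\end{abstract}

\section{Introduction}

A hyperproperty~\cite{CS10} constrains several executions of a system jointly. The logics HyperLTL and \HC{}~\cite{CFKMRS14} express hyperproperties by quantifying over executions, and \HC{} allows these quantifiers below temporal operators. For instance,
\[
\forall\pi.\ \G\,\exists\pi'.\ \G(o_\pi\leftrightarrow o_{\pi'})\wedge\F(h_\pi\leftrightarrow\neg h_{\pi'})
\]
says that, at any moment, an execution could be continued with the same observation~$o$ and a different secret~$h$. Like many specifications, it nests only two quantifiers.

Fortin, Kuijer, Totzke, and Zimmermann~\cite{FKTZ21} proved that satisfiability is $\Sigma^1_1$-complete for HyperLTL and $\Sigma^2_1$-complete for \HC{}. Their journal article~\cite{FKTZ25} adds that \HC{} satisfiability over countable or finitely branching systems is equivalent to truth in second-order arithmetic. Similar results have since been obtained for HyperQPTL~\cite{RZ24} and second-order HyperLTL~\cite{FRZ}.

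For HyperLTL, the influence of the quantifiers is well studied. The $\exists^*\forall^*$ fragment is decidable and the $\forall\exists$ fragment is not~\cite{FH16}. One alternation suffices for the full complexity~\cite{MZ20}, and so does the prefix $\forall\exists^*$~\cite{BCFHK22}. Mittal~\cite{Mittal26} recently classified all prefixes for sentences of temporal depth one.

Much less is known for \HC{}. The $\Sigma^2_1$-hardness proof of~\cite{FKTZ21} spends a path quantifier on every quantifier of an arithmetic sentence, so it does not tell which fragments are hard. Coenen et al.~\cite{CFHH19} decide the existential fragment using comb-shaped models. They also state that the $\exists^*\forall^*$ fragment is decidable. If this fragment comprises all sentences without an existential quantifier in the scope of a universal one, the statement is incompatible with case~(c) below. As far as we recall, undecidability of that fragment is already shown in Hofmann's dissertation~\cite{Hofmann22}, which we could not consult. In case~(c) we therefore claim only the upper bound and the exact boundary as new.

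\paragraph{Our Contributions.}
The \emph{patterns} of a sentence in negation normal form are the words of quantifiers read along the branches of its syntax tree. The example above has the pattern $\forall\exists$. For a set $P\subseteq\{\exists,\forall\}^*$ closed under (scattered) subwords, let $\SAT(P)$ be the set of satisfiable \HC{} sentences all of whose patterns are in~$P$.

\begin{theorem}\label{thm:main}
Let $P\subseteq\{\exists,\forall\}^*$ be closed under subwords.
\begin{enumerate}
\item[(a)] If $\forall\exists\in P$ and $\forall\forall\in P$, then $\SAT(P)$ is $\Sigma^2_1$-complete.
\item[(b)] If $\forall\exists\in P$ and $\forall\forall\notin P$, then truth in second-order arithmetic reduces to $\SAT(P)$. Moreover, $\SAT(P)$ is $\Sigma^2_1$-complete if $V=L$, whereas in a forcing extension of $L$ it is in $\Delta^2_1$, and hence not $\Sigma^2_1$-hard.
\item[(c)] If $\forall\exists\notin P$, and $\exists\exists\forall\in P$ or $\{\exists\exists,\forall\forall\}\subseteq P$, then $\SAT(P)$ is $\Sigma^1_1$-complete.
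\item[(d)] In all other cases, $\SAT(P)$ is decidable.
\end{enumerate}
\end{theorem}

Case (a) strengthens the lower bound of~\cite{FKTZ21} to quantifier depth two, and thus to two path variables. Neither number can be lowered: depth one falls under (d), and with one variable \HC{} is CTL$^*$. One would like to drop $\forall\forall$ as well. Case (b) shows that, if ZFC is consistent, it can neither prove nor refute that this is possible. No large cardinals are involved.

For (a), we store a whole variable assignment on one path, in the spirit of the normal form of Mascle and Zimmermann~\cite{MZ20}. All assignments are generated from a full tree, as in~\cite{FKTZ21}. The pattern $\forall\forall$ makes different assignments consistent with each other, and the pattern $\forall\exists$ runs a machine on each of them.

Without $\forall\forall$, two arbitrary paths cannot be compared. However, witnesses of witnesses converge to new paths, and these need witnesses again. We use this to simulate games of transfinite length, a variant of the games of continuously coded length studied by Neeman~\cite{Neeman04}. In $L$ such games capture $\Sigma^2_1$, by a condensation argument of Friedman, Hyttinen, and Kulikov~\cite{FHK14,HK15}. Conversely, we show that satisfiability in these fragments cannot be changed by $\sigma$-closed forcing. In a suitable model, such forcing can make any given set of numbers $\Sigma^2_1$, in particular the set of unsatisfiable sentences.

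Sections~\ref{sec:two}, \ref{sec:indep}, and \ref{sec:low} prove (a), (b), and (c)--(d), respectively. Four proofs are deferred to the appendix.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Trees.}
Models are transition systems of arbitrary size with an initial vertex, in which every vertex has a successor and is labelled by a set of atomic propositions. The finite set of propositions may depend on the sentence. As \HC{} does not distinguish a system from its unravelling, we only consider \emph{trees}. A \emph{branch} $\rho$ is an infinite path from the root, and $\rho(i)$ is its vertex at depth~$i$. Its \emph{trace} is its sequence of labels. We write $K\subseteq T$ if the tree $K$ is a union of branches of $T$. To \emph{attach a ray} to a vertex is to add an infinite path of new vertices below it.

\paragraph{\HC{}.}
We use negation normal form:
\[
\varphi ::= a_\pi\mid\neg a_\pi\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\X\varphi\mid\varphi\U\varphi\mid\varphi\R\varphi\mid\exists\pi.\,\varphi\mid\forall\pi.\,\varphi .
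\]
Temporal operators must be in the scope of a quantifier. Release $\R$ is dual to until $\U$, and $\F$ and $\G$ are the usual abbreviations. We write implications only with quantifier-free premises, so they do not affect patterns.

Subformulas are understood as occurrences. After renaming, a quantifier in the scope of $j$ others binds $\pi_{j+1}$. A subformula in the scope of $j$ quantifiers is evaluated at a triple $(T,\bar\rho,i)$, where $\bar\rho=(\rho_1,\dots,\rho_j)$ consists of branches of $T$ and $i\in\N$ is the time, with $i=0$ if $j=0$. A branch $\rho$ \emph{continues $\bar\rho$ at $i$} if $j=0$ or $\rho(i)=\rho_j(i)$. The atom $a_{\pi_l}$ holds if $a$ labels $\rho_l(i)$, the temporal operators act on $i$ as in LTL, and
\[
(T,\bar\rho,i)\models\exists\pi_{j+1}.\,\varphi\quad\text{iff}\quad(T,\bar\rho\rho,i)\models\varphi\text{ for some $\rho$ that continues $\bar\rho$ at $i$.}
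\]
Universal quantification is dual. On trees, this is the semantics of~\cite{FKTZ21}.

The \emph{$a$-track} of a branch is the set $a(\rho)=\{i\in\N\mid a\text{ labels }\rho(i+1)\}$. Branches through a common vertex at depth $i$ have the same tracks below $i$. The formula
\[
a_\pi\approx b_{\pi'}\ :=\ \X\G(a_\pi\leftrightarrow b_{\pi'})
\]
holds at time $i$ if the two tracks agree from $i$ on.

For any set $W$ of words, $\SAT(W)$ refers to the subword closure of $W$. Subword-closed sets are regular by Higman's lemma, so $\SAT(P)$ reduces to $\SAT(P')$ whenever $P\subseteq P'$.

\paragraph{Complexity Classes and Set Theory.}
Reductions are computable many-one reductions. A \emph{$\Sigma^2_1$ sentence} has the form $\exists F_1\cdots\exists F_r.\,\psi$, where the $F_k$ range over subsets of $2^\N$ and $\psi$ is a formula of second-order arithmetic with additional atoms $z\in F_k$. Formulas of this form with a free number variable define the $\Sigma^2_1$ sets, and a set is in $\Delta^2_1$ if it and its complement are in $\Sigma^2_1$. By diagonalisation, no $\Delta^2_1$ set is $\Sigma^2_1$-hard. The class $\Sigma^1_1$ is defined by existential quantifiers over subsets of $\N$ followed by an arithmetical formula~\cite{Rogers87}. From~\cite{FKTZ21} we use that \HC{} satisfiability, and hence every $\SAT(P)$, is in~$\Sigma^2_1$.

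For forcing and the constructible universe $L$ we refer to Jech~\cite{Jech03}. A \emph{club} is a closed unbounded set. A forcing is \emph{$\sigma$-closed} if every countable decreasing sequence of conditions has a lower bound. $\mathrm{ZF}^-$ denotes set theory without the power set axiom.

\section{Satisfiability is $\Sigma^2_1$-complete at quantifier depth two}\label{sec:two}

\begin{theorem}\label{thm:two}
$\SAT(\{\forall\forall,\forall\exists\})$ is $\Sigma^2_1$-complete.
\end{theorem}

This gives Theorem~\ref{thm:main}(a). The proof uses the fact that the pattern $\forall\exists$ can test any $\Sigma^1_1$ property of the tracks of a branch. The next lemma is proved in Appendix~\ref{app:two}.

\begin{lemma}\label{lem:check}
Let $D$ be a finite set of propositions and $B\subseteq(2^\N)^D$ a $\Sigma^1_1$ set. From a definition of $B$ one can compute a sentence $\run_B=\forall\pi.\exists\pi'.\,\psi$ and a formula $\chk_B(\pi)=\exists\pi'.\,\psi'$, with $\psi,\psi'$ quantifier-free over $D$ and fresh auxiliary propositions, such that the following hold.
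\begin{enumerate}
\item If $T\models\run_B$ and $(T,\rho,0)\models\chk_B$, then $(a(\rho))_{a\in D}\in B$.
\item Let $T$ be a tree without auxiliary propositions. One can attach rays to its root, labelled by auxiliary propositions only, so that the resulting tree satisfies $\run_B$, and $\chk_B$ holds at time $0$ on every branch $\rho$ of $T$ with $(a(\rho))_{a\in D}\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
It suffices to translate a $\Sigma^2_1$ sentence $\Phi$ into a sentence of the fragment that is satisfiable exactly if $\Phi$ is true. Replace number quantifiers by set quantifiers, letting a set stand for its least element and $\emptyset$ for $0$. Passing to prenex form gives
\[
\Phi\equiv\exists F_1\cdots\exists F_r\ \forall x_1\exists y_1\cdots\forall x_m\exists y_m.\ \theta .
\]
Here the variables in $Z=\{x_1,y_1,\dots,x_m,y_m\}$ range over subsets of $\N$, and $\theta$ is a Boolean combination of arithmetical formulas and atoms $z\in F_k$ with $z\in Z$.

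We use the elements of $Z$ as propositions, together with $t$, $s$, and $b^{z,k}$ for $z\in Z$ and $k\le r$. Let $B$ be the arithmetical set of all tuples of $z$-tracks and $b^{z,k}$-tracks that satisfy $\theta$ when $z\in F_k$ is read as $0\in b^{z,k}$. Let $\varphi$ be the conjunction of $\run_B$ and the following sentences, where $S$ ranges over the subsets of $\{1,\dots,m\}$:
\begin{align*}
\varphi_1&=\forall\pi.\ t_\pi\wedge\G\Big(t_\pi\to\bigwedge_S\exists\pi'.\ \X\big(t_{\pi'}\wedge\bigwedge_{j\in S}(x_j)_{\pi'}\wedge\bigwedge_{j\notin S}\neg(x_j)_{\pi'}\big)\Big),\\
\varphi_2&=\forall\pi.\ (\G t_\pi)\to\exists\pi'.\ (\X s_{\pi'})\wedge\bigwedge_j(x_j)_\pi\approx(x_j)_{\pi'},\\
\varphi_3&=\forall\pi.\ (\X s_\pi)\to\chk_B(\pi),\\
\varphi_4&=\forall\pi.\forall\pi'.\ \X(s_\pi\wedge s_{\pi'})\to\bigwedge_j\Big(\big(\bigwedge_{l\le j}(x_l)_\pi\approx(x_l)_{\pi'}\big)\to(y_j)_\pi\approx(y_j)_{\pi'}\Big),\\
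\varphi_5&=\forall\pi.\forall\pi'.\ \X(s_\pi\wedge s_{\pi'})\to\bigwedge_{z,z',k}\Big(z_\pi\approx z'_{\pi'}\to\X\big(b^{z,k}_\pi\leftrightarrow b^{z',k}_{\pi'}\big)\Big).
\end{align*}
All patterns of $\varphi$ are subwords of $\forall\exists$ or $\forall\forall$.

Suppose that $\Phi$ is true. Fix suitable $F_k$ and Skolem functions $f_j(x_1,\dots,x_j)$ for the $y_j$. Start with a tree labelled $t$ everywhere in which every vertex has one successor for each $S$, labelled accordingly. For each choice of sets $x_1,\dots,x_m$, attach a ray labelled $s$ to the root. Its tracks are these sets, the sets $y_j=f_j(x_1,\dots,x_j)$, and $b^{z,k}=\{0\}$ or $\emptyset$ according to whether $z\in F_k$. These tracks form a tuple in $B$, so Lemma~\ref{lem:check}(2) extends the tree to a model of~$\varphi$.

Conversely, let $T\models\varphi$, and call a branch an \emph{assignment} if it satisfies $\X s$. Given any $m$ subsets of $\N$, $\varphi_1$ lets us build, vertex by vertex, a branch labelled $t$ that has them as its tracks $x_1,\dots,x_m$. By $\varphi_2$, some assignment has the same tracks. By $\varphi_4$, the $y_j$-track of an assignment is a function $f_j$ of its tracks $x_1,\dots,x_j$, and we have just seen that $f_j$ is total. Put
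\[
F_k=\{z(\rho)\mid \rho\text{ is an assignment},\ z\in Z,\ 0\in b^{z,k}(\rho)\}.
\]
By $\varphi_5$, every assignment $\rho$ satisfies $z(\rho)\in F_k$ if and only if $0\in b^{z,k}(\rho)$. By $\varphi_3$ and Lemma~\ref{lem:check}(1), its tracks therefore satisfy $\theta$. So the $F_k$ and $f_j$ witness $\Phi$.
\end{proof}

\section{Without $\forall\forall$, $\Sigma^2_1$-completeness is independent of ZFC}\label{sec:indep}

If $\forall\exists\in P$ and $\forall\forall\notin P$, then $\SAT(P)$ lies between $\SAT(\forall\exists)$ and $\SAT(\exists^*\forall\exists^*)$. Hence Theorem~\ref{thm:main}(b) follows from the next result.

\begin{theorem}\label{thm:indep}
\begin{enumerate}
\item Truth in second-order arithmetic reduces to $\SAT(\forall\exists)$.
\item If $V=L$, then $\SAT(\forall\exists)$ is $\Sigma^2_1$-hard.
\item There is a forcing extension of $L$ in which $\SAT(\exists^*\forall\exists^*)$ is in $\Delta^2_1$.
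\end{enumerate}
\end{theorem}

\paragraph{Lower bound.}
We first define the games that $\forall\exists$ simulates. A \emph{position} is a well-ordered sequence $p=(n_\alpha,x_\alpha,y_\alpha)_{\alpha<\beta}$ of \emph{rounds}, where $x_\alpha,y_\alpha\subseteq\N$ and the \emph{names} $n_\alpha\in\N$ are pairwise distinct. In particular, $\beta$ is countable. Fix a computable injection $\langle\cdot,\cdot,\cdot\rangle\colon\N^3\to\N$ with $\langle i,j,k\rangle\ge\max(j,k)$. The \emph{code} of $p$ is
\[
\code p=\{\langle0,n_\alpha,n_\gamma\rangle\mid\alpha\le\gamma<\beta\}\cup\{\langle1,n_\alpha,k\rangle\mid k\in x_\alpha\}\cup\{\langle2,n_\alpha,k\rangle\mid k\in y_\alpha\}.
\]
Appending rounds with names $\ge n$ does not change the code below $n$, and the code of the union of a chain of positions is the union of their codes. The code of $p^\frown(n,x,y)$ is $\mathrm{ext}(\code p,n,x,y)$, where
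\[
\mathrm{ext}(D,n,x,y)=D\cup\{\langle0,l,n\rangle\mid l=n\text{ or }\langle0,l,l\rangle\in D\}\cup\{\langle1,n,k\rangle\mid k\in x\}\cup\{\langle2,n,k\rangle\mid k\in y\}.
\]

For $A\subseteq2^\N$, the game $\mathcal G(A)$ starts at the empty position. At position $p$, Falsifier picks an unused name $n$ and a set $x$, and Verifier answers with a set $y$. Play continues from $p^\frown(n,x,y)$, and from the union of the earlier positions at limit stages, as long as unused names remain. A strategy for Verifier is a function $\sigma(p,n,x)=y$. A \emph{$\sigma$-position} is one in which all her answers follow $\sigma$. The strategy is \emph{winning} if $\code p\in A$ for every $\sigma$-position $p$ of successor length.

\begin{lemma}\label{lem:game}
From a $\Sigma^1_1$ definition of $A$ one can compute a sentence whose patterns are subwords of $\forall\exists$ and which is satisfiable if and only if Verifier wins $\mathcal G(A)$.
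\end{lemma}

\begin{proof}
A position is represented by a branch labelled $m$ whose $d$-track is its code. Falsifier's move $(n,x)$ is a branch labelled $q$ that leaves it at depth $n$. Verifier's reply is a branch labelled $r$ that leaves at the same vertex and holds the next code on its $e$-track.

Let $B$ be the $\Sigma^1_1$ set of all tuples $(M,D,X,E)$ of $m$-, $d$-, $x$-, and $e$-tracks such that $n=\min(\N\setminus M)$ exists and either $\langle0,n,n\rangle\in D$, or there is a $y$ with
\begin{equation}\label{eq:B}
(D\cap[0,n))\cup(E\setminus[0,n))\ =\ \mathrm{ext}(D,n,\{k\mid n+k\in X\},y)\ \in\ A .
\end{equation}
Our sentence is the conjunction of $\run_B$ and
\begin{align*}
\psi_1&=\exists\pi.\ \G(m_\pi\wedge\neg d_\pi),\\
\psi_2&=\forall\pi.\ \G\Big((q_\pi\vee\G m_\pi)\to\bigwedge_{\ell\in\{x,\neg x\}}\exists\pi'.\ (\X\ell_{\pi'})\wedge\X\G(q_{\pi'}\wedge\neg m_{\pi'})\wedge d_\pi\approx d_{\pi'}\Big),\\
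\psi_3&=\forall\pi.\ \G\Big((m_\pi\wedge\X q_\pi)\to\exists\pi'.\ \X\G(r_{\pi'}\wedge\neg m_{\pi'})\wedge d_\pi\approx d_{\pi'}\wedge x_\pi\approx x_{\pi'}\Big),\\
\psi_4&=\forall\pi.\ (\F r_\pi)\to\chk_B(\pi),\\
\psi_5&=\forall\pi.\ \G\Big((m_\pi\wedge\X r_\pi)\to\exists\pi'.\ (\X\G m_{\pi'})\wedge e_\pi\approx d_{\pi'}\Big).
\end{align*}

\emph{From a model to a strategy.}
By recursion on the length of positions, we define $\sigma$ and, for each $\sigma$-position $p$, a branch $\rho_p$ labelled $m$ everywhere with $d(\rho_p)=\code p$. We maintain:
\begin{center}
$(*)$\quad if $p'$ extends $p$ by rounds with names $\ge i$, then $\rho_{p'}(i)=\rho_p(i)$.
\end{center}
For the empty position, $\psi_1$ provides the branch.

Suppose that Falsifier plays $(n,x)$ at $p$. Apply $\psi_2$ to $\rho_p$ at time $n$, then to the resulting witness at time $n+1$, and so on, choosing $\ell$ at time $n+k$ according to whether $k\in x$. The witnesses converge to a branch through $\rho_p(n)$. It is labelled $q$ at all depths greater than $n$, its $d$-track is $\code p$, and its $x$-track spells $x$ from $n$ on. By $\psi_3$, there is a branch through $\rho_p(n)$ with the same $d$- and $x$-tracks that is labelled $r$, and not $m$, at all depths greater than $n$. By $\psi_4$, its tracks belong to $B$. As $n$ is unused, \eqref{eq:B} holds for some $y$. Put $\sigma(p,n,x)=y$ and $p'=p^\frown(n,x,y)$. Then $\code{p'}\in A$, and $\psi_5$ provides a branch $\rho_{p'}$ through $\rho_p(n)$ with $d$-track $\code{p'}$. This preserves $(*)$.

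Let $p$ have limit length. For each $i$, only finitely many rounds have names below $i$. By $(*)$, the vertex $\rho_{p'}(i)$ is thus the same for all sufficiently long proper initial segments $p'$ of $p$. Let $\rho_p(i)$ be this vertex. Then $\rho_p$ is a branch labelled $m$, its $d$-track is $\code p$, and $(*)$ is preserved. The resulting strategy is winning.

\emph{From a strategy to a model.}
Let $\sigma$ be winning. For a position $p$ and $i\ge1$, let $p[i]$ be the longest initial segment of $p$ that is empty or ends with a round whose name is below $i$. All later rounds of $p$ have names $\ge i$, so $\code{p[i]}$ and $\code p$ agree below $i$. Also, $p[i+1][i]=p[i]$.

Take a root labelled $m$ and a vertex $(p,i)$ for each $\sigma$-position $p$ and each $i\ge1$ with $p=p[i]$. Label this vertex by $m$, and by $d$ if $i-1\in\code p$. Its parent is $(p[i-1],i-1)$, or the root if $i=1$. Each $\sigma$-position $p$ yields a branch $\rho_p$ with $\rho_p(i)=(p[i],i)$ and $d$-track $\code p$.

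There are no other branches so far. Indeed, on a branch $(p_1,1),(p_2,2),\dots$ we have $p_i=p_{i+1}[i]$, so $p_{i+1}$ extends $p_i$ by rounds with names $\ge i$. Hence $p=\bigcup_ip_i$ is a $\sigma$-position with $p[i]=p_i$ for all $i$.

For every $\sigma$-position $p$ and every $n\in\N$, add the following below $\rho_p(n)$. All new vertices are labelled so that the new branches have the $d$-track $\code p$.
\begin{itemize}
\item A full binary tree of vertices labelled $q$. Of the two new children of $\rho_p(n)$, and of the two children of each new vertex, exactly one is labelled $x$.
\item For each $x\subseteq\N$, a ray labelled $r$ whose $x$-track spells $x$ from $n$ on and whose $e$-track agrees with $\code{p'}$ from $n$ on. Here $p'=p^\frown(n,x,\sigma(p,n,x))$ if $n$ is unused in $p$, and $p'=p$ otherwise.
\end{itemize}
Every branch is now some $\rho_p$ or ends in one of these additions. The branch of the empty position witnesses $\psi_1$. The binary trees provide the witnesses for $\psi_2$, and the rays those for $\psi_3$. The witness for $\psi_5$ is $\rho_{p'}$, which passes through $\rho_p(n)$. As $\sigma$ is winning, the tracks of every branch ending in an $r$-ray are in $B$. Lemma~\ref{lem:check}(2) now takes care of $\psi_4$ and $\run_B$. The rays that it adds satisfy none of the premises in $\psi_2,\dots,\psi_5$.
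\end{proof}

For a formula $\Theta$ of second-order arithmetic with one free set variable, let $\mathcal H(\Theta)$ be the following game. In round $j<\omega$, Falsifier plays $x_j\subseteq\N$ and Verifier answers $y_j\subseteq\N$. She wins if the set coding $(x_j,y_j)_{j<\omega}$ satisfies $\Theta$.

\begin{lemma}\label{lem:omega}
The problem whether Verifier wins $\mathcal H(\Theta)$ reduces to $\SAT(\forall\exists)$.
\end{lemma}

\begin{proof}
Write $\Theta$ as $\forall u_1\exists w_1\cdots\forall u_k\exists w_k.\,\theta$ with $k\ge1$ and $\theta$ arithmetical. Let $A$ express that, if the coded position has length $\omega+k$, then $\theta$ holds for the play given by its first $\omega$ rounds and the sets $u_l,w_l$ given by its last $k$ rounds. This is an arithmetical condition.

If Verifier wins $\mathcal H(\Theta)$, she wins $\mathcal G(A)$ by ignoring the names, following her strategy for $\omega$ rounds, and then playing Skolem functions for $\Theta$. Conversely, let $\sigma$ win $\mathcal G(A)$, and let Falsifier use the name $2j$ in round $j<\omega$ and odd names afterwards. Then $\sigma$ induces a strategy in $\mathcal H(\Theta)$, and its next $k$ answers show that every resulting play satisfies $\Theta$. Now apply Lemma~\ref{lem:game}.
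\end{proof}

The next lemma is a parameter-free form of a result of Friedman, Hyttinen, and Kulikov~\cite{FHK14}, proved in detail in~\cite{HK15}. We include a proof in Appendix~\ref{app:indep}. For a $\Sigma^2_1$ sentence $\Phi$, let $C_\Phi$ be the set of all $\alpha<\omega_1$ for which there is a $\beta<\omega_1$ with
\[
L_\beta\models\mathrm{ZF}^-+\Phi,\qquad\alpha=\omega_1^{L_\beta},\qquad 2^\N\cap L_\beta\subseteq L_\alpha .
\]

\begin{lemma}\label{lem:club}
If $V=L$, then $\Phi$ is true if and only if $C_\Phi$ contains a club of $\omega_1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:indep}(1) and (2)]
Item (1) is the case of Lemma~\ref{lem:omega} in which $\Theta$ does not mention the play.

For (2), let $|x|$ be the order type of the well-order coded by $x\subseteq\N$, and $0$ if $x$ codes none. Let $\Theta_\Phi$ say that $\sup_j\max(|x_j|,|y_j|)\in C_\Phi$. This only speaks about countable ordinals and countable levels of $L$, so it can be written in second-order arithmetic, computably in $\Phi$.

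If $C_\Phi$ contains a club $C$, Verifier wins $\mathcal H(\Theta_\Phi)$ by always playing a code of an element of $C$ above all ordinals played so far. Conversely, let $\sigma$ be winning, and fix a code for each countable ordinal. Consider the limit ordinals $\alpha<\omega_1$ such that $\sigma$ answers every finite sequence of fixed codes of ordinals below $\alpha$ by some $y$ with $|y|<\alpha$. They form a club. Each of them is the supremum of a play following $\sigma$, since Falsifier can play a cofinal sequence. So each of them is in $C_\Phi$.

By Lemma~\ref{lem:club}, $\Phi$ is thus true if and only if Verifier wins $\mathcal H(\Theta_\Phi)$. Lemma~\ref{lem:omega} completes the reduction.
\end{proof}

\paragraph{Upper bound.}
Fix a sentence $\varphi$ with at most one $\forall$ in each pattern. We describe its satisfiability by a game whose moves are all countable objects.

An \emph{obligation} in a tree $K$ is a triple $(\xi,\bar\rho,i)$ consisting of a universal subformula $\xi$ of $\varphi$, a tuple of branches of $K$, and a time at which $\xi$ can be evaluated. For a set $O$ of obligations, write $K\models_O\varphi$ if $\varphi$ holds in $K$ when each universal subformula $\xi$ is declared true at $(\bar\rho,i)$ exactly if $(\xi,\bar\rho,i)\in O$. A branch $\rho$ of a tree $K'\supseteq K$ is \emph{served in $K'$} if
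\[
(K',\bar\rho\rho,i)\models\chi\quad\text{for all }(\forall\pi.\,\chi,\bar\rho,i)\in O\text{ such that $\rho$ continues $\bar\rho$ at $i$.}
\]
These formulas $\chi$ contain no universal quantifier, so a served branch remains served in every larger tree. Moreover, an induction on subformulas shows:
\begin{center}
$(\dagger)$\quad if $K\models_O\varphi$, $K\subseteq T$, and all branches of $T$ are served in $T$, then $T\models\varphi$.
\end{center}

The game $\mathcal B(\varphi)$ has $\omega_1$ rounds. In round $0$, Verifier picks a countable tree $K_0$ and a countable set $O$ with $K_0\models_O\varphi$. In round $\alpha>0$, Falsifier picks a branch of $K_{<\alpha}=\bigcup_{\beta<\alpha}K_\beta$, and Verifier must pick a countable tree $K_\alpha\supseteq K_{<\alpha}$ in which that branch is served. Vertices added in round $\alpha$ are taken from $\{\alpha\}\times\N$. Verifier wins if she can always move.

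\begin{lemma}\label{lem:build}
The sentence $\varphi$ is satisfiable if and only if Verifier has a winning strategy in $\mathcal B(\varphi)$.
\end{lemma}

\begin{proof}
Let $T\models\varphi$. Call a non-empty set $\mathcal R$ of branches \emph{closed} if every existential subformula that holds in $T$, at some time and at a tuple from $\mathcal R$, has a witness in $\mathcal R$. Every countable set of branches is contained in a countable closed set. By induction, a subformula without $\forall$ that holds in $T$ at a tuple from a closed set $\mathcal R$ also holds there in the tree $\bigcup\mathcal R$.

Verifier starts with a countable closed set $\mathcal R_0$. She plays $K_0=\bigcup\mathcal R_0$ and the set $O$ of all obligations over $\mathcal R_0$ that are true in $T$. The same induction gives $K_0\models_O\varphi$. In round $\alpha$, Falsifier's branch $\rho$ is a branch of $T$, and it is served in $T$. She takes a countable closed set $\mathcal R_\alpha$ containing $\rho$ and all earlier $\mathcal R_\beta$, and plays $\bigcup\mathcal R_\alpha$, in which $\rho$ is served. Up to renaming vertices, this is a winning strategy.

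Conversely, let $\sigma$ be winning. We glue all its plays together. The vertices of $T$ are the pairs $(p,v)$, where $p$ is a countable partial play following $\sigma$ that has a last round, and $v$ is a vertex added in that round. The label of $(p,v)$ is that of $v$. If the parent $u$ of $v$ was added in round $\beta$, the parent of $(p,v)$ is $(p{\upharpoonright}(\beta+1),u)$. All plays share round $0$, so $T$ is a tree, and the tree built in any play following $\sigma$ embeds into $T$ as a subtree.

Let $(p_0,v_0),(p_1,v_1),\dots$ be a branch of $T$. Each $p_i$ is an initial segment of $p_{i+1}$. Hence $p=\bigcup_ip_i$ is a countable play following $\sigma$, and $v_0v_1\cdots$ is a branch of the tree built in $p$. Falsifier may pick this branch in the next round, and the answer of $\sigma$ serves it. So every branch of $T$ is served in $T$, and $T\models\varphi$ by $(\dagger)$.
\end{proof}

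This argument breaks down for $\forall\forall$, as two branches of $T$ need not belong to a common play.

\begin{lemma}\label{lem:inv}
The set $\SAT(\exists^*\forall\exists^*)$ is not changed by $\sigma$-closed forcing.
\end{lemma}

\begin{proof}
Such a forcing adds no countable sequences of ground-model elements. Thus the ground model and the extension have the same countable partial plays of $\mathcal B(\varphi)$, and they agree on which moves are legal. A winning strategy of the ground model therefore remains winning.

Conversely, suppose that a condition $q$ forces $\dot\sigma$ to be a winning strategy. In the ground model, Verifier builds a decreasing sequence of conditions $q_\alpha\le q$ while she plays. In round $\alpha$, the earlier conditions have a lower bound, which forces that the play so far follows $\dot\sigma$. She extends it to a condition $q_\alpha$ that decides the next move of $\dot\sigma$, and plays this move. It is forced to be legal, so it is legal. Hence she wins in the ground model, and Lemma~\ref{lem:build} gives the claim.
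\end{proof}

The last ingredient does not mention \HC{}. It uses the familiar method of coding by destroying stationary sets (cf.~\cite{AS83}) and is proved in Appendix~\ref{app:indep}.

\begin{lemma}\label{lem:coding}
Let $V_1$ be obtained from $L$ by adding $\omega_2$ Cohen reals. For every $A\subseteq\N$ in $V_1$, there is a $\sigma$-closed forcing in $V_1$ that makes $A$ a $\Sigma^2_1$ set.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:indep}(3)]
Let $S$ be $\SAT(\exists^*\forall\exists^*)$ as computed in $V_1$, and apply Lemma~\ref{lem:coding} to $A=\N\setminus S$. By Lemma~\ref{lem:inv}, $S$ is still $\SAT(\exists^*\forall\exists^*)$ in the extension. There, $S$ is in $\Sigma^2_1$ by~\cite{FKTZ21}, and its complement is in $\Sigma^2_1$ by construction.
\end{proof}

\section{Without $\forall\exists$, satisfiability is $\Sigma^1_1$-complete or decidable}\label{sec:low}

\begin{theorem}\label{thm:low}
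\begin{enumerate}
\item $\SAT(\exists^*\forall^*)$ is in $\Sigma^1_1$.
\item $\SAT(\exists\forall^*)$ and $\SAT(\exists^*\cup\{\exists\forall\})$ are decidable.
\item $\SAT(\{\exists\exists,\forall\forall\})$ and $\SAT(\exists\exists\forall)$ are $\Sigma^1_1$-hard.
\end{enumerate}
\end{theorem}

This yields the rest of Theorem~\ref{thm:main}. If $\forall\exists\notin P$, then $P\subseteq\exists^*\forall^*$, so (1) and (3) give case (c). In case (d), either $\exists\exists\notin P$ and $P\subseteq\forall^*\cup\exists\forall^*$, or $P$ contains neither $\forall\forall$ nor $\exists\exists\forall$ and $P\subseteq\exists^*\cup\{\forall,\exists\forall\}$. Both are covered by (2).

\paragraph{Upper bounds.}
A \emph{comb} is a tree built from a root in finitely many stages, each of which attaches countably many rays to vertices present before that stage. A branch of a comb changes rays only finitely often, so branches correspond bijectively to rays. Combs of this kind are used in~\cite{CFHH19}.

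\begin{lemma}\label{lem:comb}
Every satisfiable sentence with patterns in $\exists^*\forall^*$ has a comb as a model. If no pattern contains $\exists\exists$, it has a model consisting of at most $k+1$ rays attached to the root, where $k$ is its number of existential subformulas.
\end{lemma}

\begin{proof}
Let $T\models\varphi$. We add a valid conjunct $\exists\pi.\,(a_\pi\vee\neg a_\pi)$, so that at least one ray will be created. We build a comb $K$, a map $h\colon K\to T$ that preserves the root, edges, and labels, and a set of \emph{selected} tuples of branches of $K$. Initially, there is only the root, and the empty tuple is selected.

At stage $j+1$, consider each selected $j$-tuple $\bar\kappa$, each existential subformula in the scope of $j$ quantifiers, and each time $i$ such that the subformula holds at $(T,h\bar\kappa,i)$. Choose a witness $\tau$. Attach to $\kappa_j(i)$, or to the root if $j=0$, a ray that $h$ maps to $\tau(i+1)\tau(i+2)\cdots$. The new branch $\kappa$ satisfies $h\kappa=\tau$, and we select $\bar\kappa\kappa$. The number of stages is bounded by the quantifier depth.

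If $\rho$ continues $\bar\rho$ at $i$ in $K$, then $h\rho$ continues $h\bar\rho$ at $i$ in $T$. So for subformulas $\chi$ without $\exists$, $(T,h\bar\rho,i)\models\chi$ implies $(K,\bar\rho,i)\models\chi$ for all tuples $\bar\rho$. This covers all universal subformulas. By induction, the implication holds for all subformulas at selected tuples, and so $K\models\varphi$. Without $\exists\exists$, only the first stage adds rays, at most one per existential subformula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}(1) and (2)]
A comb can be coded by a subset of $\N$ that lists the stage, point of attachment, and labels of each ray. Being such a code is arithmetical. Branches are named by numbers, and both their labels and the relation $\rho(i)=\rho'(i)$ are arithmetical in the code. By Lemma~\ref{lem:comb}, $\varphi$ is satisfiable if and only if there are a code and a table of truth values, indexed by subformulas, tuples of branch names, and times, that obeys the semantic clauses and makes $\varphi$ true. This is a $\Sigma^1_1$ condition.

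For (2), we use that S1S, the monadic second-order theory of $(\N,<)$, is decidable~\cite{Buchi62}. For each $l$, the existence of a model with $l$ rays attached to the root is expressible in S1S. One quantifies over $l$ traces with a common first letter, and turns each path quantifier into a disjunction or conjunction. It ranges over all $l$ traces at time $0$, and only over the most recently chosen one at later times. With Lemma~\ref{lem:comb}, this decides $\SAT(\exists\forall^*)$. The translation of $\SAT(\exists^*\cup\{\exists\forall\})$ into S1S is given in Appendix~\ref{app:low}.
\end{proof}

\paragraph{Lower bound.}
As in~\cite{FKTZ21}, we reduce from the recurring tiling problem. Given finitely many tiles with coloured sides and a tile $\tau^0$, it asks for a tiling of $\N\times\N$ with matching adjacent sides in which $\tau^0$ occurs infinitely often in column $0$. This problem is $\Sigma^1_1$-complete~\cite{Harel85}.

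\begin{proof}[Proof of Theorem~\ref{thm:low}(3)]
Use a proposition $s$ and one proposition per tile. Let $\mathit{one}_{\pi'}$ say that exactly one tile holds on $\pi'$. Let $\mathit{Ve}$ and $\mathit{Ho}$ be the sets of pairs $(\tau,\tau')$ such that $\tau'$ fits above and to the right of $\tau$, respectively. Put
\begin{align*}
\mathit{col}&=\X\G\Big(\neg s_{\pi'}\wedge\mathit{one}_{\pi'}\wedge\bigvee_{(\tau,\tau')\in\mathit{Ve}}(\tau_{\pi'}\wedge\X\tau'_{\pi'})\Big),\\
\mathit{fit}&=\G\Big(\big(s_{\pi'}\wedge\X(\neg s_{\pi'}\wedge s_{\pi''})\wedge\X\X\neg s_{\pi''}\big)\to\X\G\bigvee_{(\tau,\tau')\in\mathit{Ho}}(\tau_{\pi'}\wedge\X\tau'_{\pi''})\Big),\\
\mathit{rec}&=\forall\pi.\ (\X\neg s_\pi)\to\G\F\tau^0_\pi .
\end{align*}
The sentences for the two fragments are
\begin{gather*}
\mathit{rec}\wedge\big(\exists\pi.\ \G(s_\pi\wedge\exists\pi'.\,\mathit{col})\big)\wedge\forall\pi'.\forall\pi''.\,\mathit{fit},\\
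\mathit{rec}\wedge\exists\pi.\ \G\big(s_\pi\wedge\exists\pi'.\,(\mathit{col}\wedge\forall\pi''.\,\mathit{fit})\big).
\end{gather*}
Given a recurring tiling, take a branch labelled $s$. To its vertex at depth $i$, attach a ray that carries the tile of $(i,k)$ at depth $i+1+k$. This tree satisfies both sentences.

Conversely, in a model of either sentence, fix a witness for $\pi$ and, for each time $i$, a witness $\gamma_i$ for $\pi'$. Place the tile of $\gamma_i(i+1+k)$ at $(i,k)$. Columns match by $\mathit{col}$. Since $\gamma_{i+1}$ passes through $\gamma_i(i)$, both sentences impose $\mathit{fit}$ on $(\gamma_i,\gamma_{i+1})$ at time $i$, so rows match. Finally, $\mathit{rec}$ applies to $\gamma_0$.
\end{proof}

\section{Conclusion}

We have shown that \HC{} satisfiability reaches its full complexity at quantifier depth two, and we have determined for every set of nesting patterns whether satisfiability is decidable, $\Sigma^1_1$-complete, or beyond the analytical hierarchy. In the last case, $\Sigma^2_1$-completeness is provable if $\forall\forall$ is allowed and independent of ZFC otherwise.

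Some finer questions remain open. We do not know whether the fragments of case (b) are provably equivalent to each other. Our model in which they are in $\Delta^2_1$ violates the continuum hypothesis, and we do not know whether this is necessary. We have also not determined the running time needed for the decidable fragments.

\appendix

\section{Proofs Omitted from Section~\ref{sec:two}}\label{app:two}

\subsection{Proof of Lemma~\ref{lem:check}}

View a tuple of tracks as a word $w\in(2^D)^\omega$. By Kleene's normal form~\cite{Rogers87}, we can compute a decidable predicate $R$ such that $w\in B$ if and only if some $f\in\N^\N$ satisfies $R(w{\upharpoonright}k,f{\upharpoonright}k)$ for all $k$.

Consider a nondeterministic one-tape Turing machine whose tape initially holds $w$. In phase $k$, it tests $R(w{\upharpoonright}k,f{\upharpoonright}k)$ and blocks if the test fails. Otherwise, it passes through an accepting state and guesses $f(k)$. Then $w\in B$ if and only if some run is accepting infinitely often.

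We enforce this recurrence by the standard device of a countdown (cf.~\cite{BCFHK22}). A branch \emph{carries} a configuration with countdown $c\in\N$ if, for each $i$, its vertex at depth $i+1$ is labelled by the following auxiliary propositions: $\mathit{conf}$, the content of cell $i$, the state if the head is on cell $i$, and $\#$ if $i=c$.

Let $\mathit{init}(\pi,\pi')$ say that $\pi'$ carries, with some countdown, the initial configuration for the word on the $D$-tracks of $\pi$. Let $\mathit{step}(\pi,\pi')$ say, for a $\pi$ that carries a configuration with countdown $c$, that $\pi'$ carries a successor configuration with some countdown $c'$, where $c'=c-1$ unless the state on $\pi$ is accepting.

Both formulas can be chosen quantifier-free. Two successive configurations agree until a window of at most three cells around the head, follow a transition there, and agree forever after. The equation $c'=c-1$ is expressed by $\F(\#_{\pi'}\wedge\X\#_\pi)$. Put
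\[
\run_B=\forall\pi.\exists\pi'.\ (\X\mathit{conf}_\pi)\to\mathit{step}(\pi,\pi'),\qquad\chk_B(\pi)=\exists\pi'.\ \mathit{init}(\pi,\pi').
\]

For (1), start from the witness of $\chk_B$ and apply $\run_B$ repeatedly. This gives an infinite run on the word of $\rho$. The countdown cannot decrease forever, so the run is accepting infinitely often.

For (2), choose for each $w\in B$ a run that is accepting infinitely often. Attach one ray for each of its configurations, with the number of steps until an accepting configuration as the countdown. \qed

\section{Proofs Omitted from Section~\ref{sec:indep}}\label{app:indep}

\subsection{Proof of Lemma~\ref{lem:club}}

Assume $V=L$. Then $L_{\omega_2}$ is a model of $\mathrm{ZF}^-$ that contains all subsets of $2^\N$, so it evaluates $\Phi$ correctly. Also, $2^\N\subseteq L_{\omega_1}$. By condensation, every countable $M\prec L_{\omega_2}$ collapses to some $L_\gamma$. For $\alpha=M\cap\omega_1$, we have $\alpha=\omega_1^{L_\gamma}$ and $2^\N\cap L_\gamma\subseteq L_\alpha$. If $\Phi$ is true, $L_\gamma$ therefore witnesses $\alpha\in C_\Phi$, and the ordinals $\alpha$ arising in this way contain a club.

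Now suppose that $\Phi$ is false and $C\subseteq C_\Phi$ is a club. Let $M\prec L_{\omega_2}$ consist of the elements definable in $L_{\omega_2}$ from $C$, and let $\alpha$ and $\gamma$ be as above. By elementarity, $C$ is unbounded in $\alpha$, so $\alpha\in C$. Let $\beta$ witness $\alpha\in C_\Phi$.

If $\beta\le\gamma$, then $L_\beta\subseteq L_\gamma$, and both have the same subsets of $\N$, namely those in $L_\alpha$. The witnesses of $\Phi$ in $L_\beta$ then show $L_\gamma\models\Phi$, contrary to elementarity.

If $\beta>\gamma$, then $L_\beta$ contains $L_\gamma$ and its satisfaction relation. Every element of $L_\gamma$ is definable in $L_\gamma$ from $C\cap\alpha$. Hence $L_\gamma$, and with it $\alpha$, is countable in $L_\beta$. This contradicts $\alpha=\omega_1^{L_\beta}$. \qed

\subsection{Proof of Lemma~\ref{lem:coding}}

\emph{The stationary sets.}
In $L$, let $E$ be the set of ordinals below $\omega_2$ of cofinality $\omega_1$. By recursion on $\delta\in E$, let $(D_\delta,C_\delta)$ be the $<_L$-least pair of subsets of $\delta$ such that $C_\delta$ is a club of $\delta$ and $D_\delta\cap\gamma\ne D_\gamma$ for all $\gamma\in C_\delta\cap E$. If there is none, take $(\emptyset,\emptyset)$. By Jensen's theorem~\cite{Jensen72}, this is a $\diamondsuit(E)$-sequence: for each $X\subseteq\omega_2$, the set $\{\delta\in E\mid X\cap\delta=D_\delta\}$ is stationary.

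Thus the sets $E_n=\{\delta\in E\mid D_\delta=\{n\}\}$, for $n\in\N$, are stationary in $L$ and pairwise disjoint. The recursion can be carried out in $L_{\omega_2}$, so the relation $\delta\in E_n$ is definable over $L_{\omega_2}$ without parameters.

\emph{The forcing.}
Write $V_1=L[G]$. Cohen forcing has the countable chain condition, so cardinals and cofinalities are preserved, and $2^{\aleph_0}=\aleph_2$ in $V_1$. Let $Y=\bigcup_{n\in A}E_{n+1}$. In $V_1$, let $\mathbb Q$ consist of the non-empty closed bounded subsets of $\omega_2$ that are disjoint from $Y$, ordered by end-extension. As $Y$ contains no ordinal of countable cofinality, $\mathbb Q$ is $\sigma$-closed. It adds a club of $\omega_2^L$ disjoint from $Y$.

\emph{Claim.} $\mathbb Q$ adds no $\omega_1$-sequences of ordinals, and every $E_l$ disjoint from $Y$ is stationary in the extension.

Fix such an $l$; note that $l=0$ always qualifies. Let $q\in\mathbb Q$, let $\dot f$ name a function from $\omega_1$ to the ordinals, and let $\dot C$ name a club of $\omega_2^L$. Fix a well-order $\lhd$ of $\mathbb Q$ and a large regular cardinal $\vartheta$.

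In $L$, choose $N\prec L_\vartheta$ of size $\aleph_1$ that is closed under countable sequences, contains Cohen names for $\mathbb Q,q,\dot f,\dot C,\lhd$, and satisfies $\delta:=N\cap\omega_2\in E_l$. To find it, use the continuum hypothesis in $L$ to build a continuous chain $(N_\xi)_{\xi<\omega_2}$ of elementary submodels of size $\aleph_1$ containing these names, with $\xi\subseteq N_\xi$ and all countable sequences from $N_\xi$ in $N_{\xi+1}$. The $\delta$ with $N_\delta\cap\omega_2=\delta$ form a club, which meets $E_l$. For $\delta$ in the intersection, $N_\delta$ is closed under countable sequences because $\delta$ has cofinality $\omega_1$.

Still in $L$, fix an increasing sequence $(\delta_\xi)_{\xi<\omega_1}$ cofinal in $\delta$. Its proper initial segments belong to $N$. By the chain condition, $N[G]\prec L_\vartheta[G]$ has the same ordinals as $N$.

In $V_1$, let $q_\xi$, for $\xi<\omega_1$, be the $\lhd$-least condition that extends $q$ and all earlier $q_\eta$, has maximum above $\delta_\xi$, decides $\dot f(\xi)$, and forces some particular ordinal above $\delta_\xi$ into $\dot C$. It exists by $\sigma$-closure. Let $\gamma_\xi$ be the least such ordinal for $q_\xi$. Both $q_\xi$ and $\gamma_\xi$ are definable from $(\delta_\eta)_{\eta\le\xi}$ and other parameters in $N[G]$, so they belong to $N[G]$. Hence $\max q_\xi$ and $\gamma_\xi$ lie strictly between $\delta_\xi$ and $\delta$.

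As $\delta\notin Y$, the set $\bigcup_\xi q_\xi\cup\{\delta\}$ is a condition extending $q$. It decides all of $\dot f$. It also forces $\delta=\sup_\xi\gamma_\xi$ into $\dot C$, so it forces $\dot C\cap E_l\neq\emptyset$. This proves the claim.

\emph{The definition of $A$.}
In the extension by $\mathbb Q$, we thus have $2^{\aleph_0}=\aleph_2=\aleph_2^L$, and $n\in A$ if and only if some club of $\omega_2$ is disjoint from $E_{n+1}$.

There is a first-order sentence whose transitive models are exactly the $L_\gamma$ with $\gamma$ a limit ordinal~\cite{Jech03}. Consider the well-founded extensional relations on the whole set $2^\N$ that satisfy this sentence together with ``$\omega_1$ exists and every ordinal has cardinality at most $\omega_1$''. A copy of $L_{\omega_2}$ is such a relation. Conversely, any such relation is isomorphic to some $L_\gamma$ of size $\aleph_2$. Then $\gamma\ge\omega_2$, so $L_\gamma$ computes $\omega_1$ correctly, and the additional statement excludes $\gamma>\omega_2$.

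Hence $n\in A$ if and only if there are such a relation and a subset of $2^\N$ that is a club of its ordinals and avoids the set that the relation defines as $E_{n+1}$. The relation and the club are third-order objects. Well-foundedness is the absence of a descending $\omega$-sequence, which can be coded by a subset of $\N$. All other requirements are also expressible by quantifying over numbers and subsets of $\N$. So $A$ is in $\Sigma^2_1$. \qed

\section{Proofs Omitted from Section~\ref{sec:low}}\label{app:low}

\subsection{Decidability of $\SAT(\exists^*\cup\{\exists\forall\})$}

Put the outermost Boolean structure into disjunctive normal form and treat each disjunct separately. A conjunct $\forall\pi.\,\chi$ is equivalent to $\exists\pi'.\forall\pi.\,\chi$. So we may assume that
\[
\varphi=\bigwedge_{l=1}^k\exists\pi_1.\,\psi_l ,
\]
and that every universal subformula has the form $\xi=\forall\pi_2.\,\chi$, with $\chi$ quantifier-free and $\exists\pi_1$ the only quantifier above it. Let $l(\xi)$ be the index of the conjunct containing $\xi$.

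Our S1S sentence guesses traces $t^1,\dots,t^k$ with a common first letter for the $k$ outer witnesses, which we call \emph{spines}. It also guesses, for each $\xi$, a set $O_\xi\subseteq\N$ of times at which $\xi$ is to hold. Any further branch is described by its trace $t$, a spine $l$, and a set $M$ of depths at which it meets that spine. Let $\adm_l(t,M)$ be the S1S formula stating:
\begin{quote}
for every $\xi=\forall\pi_2.\,\chi$ and every $i\in O_\xi$, if $i=0$, or if $l(\xi)=l$ and $i\in M$, then $(t^{l(\xi)},t)$ satisfies $\chi$ at time $i$.
\end{quote}
We translate each subformula $\theta$ of $\psi_l$ outside the scope of $\forall$ into an S1S formula $\tr\theta(\bar t,M,i)$, where $\bar t=(t_1,\dots,t_j)$. Literals and Boolean and temporal operators are translated as usual. A universal subformula $\xi$ becomes $i\in O_\xi$. With $M'=M\cap[0,i]$, we put
\[
\tr{\exists\pi_{j+1}.\,\theta}(\bar t,M,i)\ =\ \exists t.\ \big(\forall i'\le i.\ t(i')=t_j(i')\big)\wedge\adm_l(t,M')\wedge\tr\theta(\bar t\,t,M',i).
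\]
The S1S sentence asserts that there are $t^l$ and $O_\xi$ such that $\adm_l(t^l,\N)\wedge\tr{\psi_l}(t^l,\N,0)$ holds for all $l$. We show that it is true exactly if $\varphi$ is satisfiable.

Let $T\models\varphi$, with outer witnesses $\tau^1,\dots,\tau^k$. Let $t^l$ be the trace of $\tau^l$, and let $O_\xi$ be the set of times at which $\xi$ holds on $\tau^{l(\xi)}$. If a branch with trace $t$ meets $\tau^l$ at all depths in $M$, then $\adm_l(t,M)$ holds. An induction on $\theta$ now shows that $(T,\bar\tau,i)\models\theta$ implies $\tr\theta(\bar t,M,i)$, whenever $\bar\tau$ starts with $\tau^l$, has the traces $\bar t$, and its last entry meets $\tau^l$ at all depths in $M$. So the S1S sentence is true.

Conversely, suppose that it is true. Start with a root and $k$ rays forming spines $\kappa^l$ with traces $t^l$, and select the pairs $(\kappa^l,\N)$. Proceed in stages as in Lemma~\ref{lem:comb}. Let $(\bar\kappa,M)$ be selected, where $\bar\kappa$ has length $j$, starts with $\kappa^l$, and has the traces $\bar t$. For each subformula $\exists\pi_{j+1}.\,\theta$ of $\psi_l$ and each time $i$ at which its translation holds for $(\bar t,M)$, choose a witness $t$. Attach to $\kappa_j(i)$ a ray labelled $t(i+1)t(i+2)\cdots$, call the new branch $\kappa$, and select $(\bar\kappa\kappa,M\cap[0,i])$.

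The result is a comb. Each of its branches is the last entry of a selected tuple, with an associated spine $l$ and set $M$. It meets $\kappa^l$ exactly at the depths in $M$, meets the other spines only in the root, and its trace $t$ satisfies $\adm_l(t,M)$. Hence every $\xi$ holds on $\kappa^{l(\xi)}$ at all times in $O_\xi$. By induction, $\tr\theta$ implies $\theta$ at all selected tuples, so the comb satisfies $\varphi$. \qed

\end{document}
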